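# Product Structure without a Surface: Linear Bounds for $K_{3,t}$-Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every graph of Euler genus $g$ is a subgraph of the strong product of a planar graph of treewidth at most 3, a path and a clique of size $O(g+1)$. Graphs with no $K_{3,t}$ minor are a standard generalization of graphs on surfaces. They also have a product structure, but the known proof goes through the Graph Minor Structure Theorem, and the resulting clique is very large as a function of $t$.

We determine the correct dependence on $t$. We show that, for $t\ge 2$, every $K_{3,t}$-minor-free graph is a subgraph of $H\boxtimes P\boxtimes K_{6t-6}$, where $H$ is a planar graph of treewidth at most 3 and $P$ is a path. The size of the clique is optimal up to a constant factor. The only outside tool in the proof is Menger's theorem. We then show that, for $t\ge 3$, the maximum layered treewidth of a $K_{3,t}$-minor-free graph is $\Theta(t)$, and the maximum treewidth of such a graph of radius at most $r$ is $\Theta(tr)$. Finally, we deduce that these graphs have queue number $O(t)$ and nonrepetitive chromatic number $O(t)$.

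## 1 Introduction

A planar graph can be cut apart by a few paths taken from any one of its spanning trees. This observation of Lipton and Tarjan [16] lies behind a long sequence of structural results. Robertson and Seymour showed that a planar graph of radius $r$ has treewidth at most $3r+1$ [18]. Dujmović, Morin and Wood showed that planar graphs have layered treewidth at most 3 [9]. Building on work of Pilipczuk and Siebertz [17], Dujmović et al. proved that every planar graph is a subgraph of $H\boxtimes P\boxtimes K_3$, where $H$ is planar with treewidth at most 3 and $P$ is a path [8]. This *product structure theorem* settled old problems on queue layouts [8] and nonrepetitive colourings [7].

All of these results extend to graphs of Euler genus $g\ge 1$ with a linear dependence on $g$. Eppstein bounded the treewidth by $O(gr)$ [10]. The layered treewidth is at most $2g+3$ [9]. Distel et al. proved the product structure theorem with $K_{\max\{2g,3\}}$ in place of $K_3$ [6]. Each proof relies on an embedding of the graph.

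By Euler's formula, a graph of Euler genus $g$ has no $K_{3,2g+3}$ minor. It is therefore natural to ask whether excluding this one minor already gives the linear bounds. The class of $K_{3,t}$-minor-free graphs has unbounded genus for every $t\ge 3$, so there is no surface to work with.

Qualitative versions are known, since $K_{3,t}$ is an *apex graph*: it becomes planar when one vertex is deleted. Demaine and Hajiaghayi showed that graphs excluding an apex minor have treewidth linear in their radius [5]. These graphs also have bounded layered treewidth [9] and a product structure [8]. The result closest to ours is due to Illingworth, Scott and Wood [15]. They showed that every $K_{3,t}$-minor-free graph is a subgraph of $H\boxtimes P\boxtimes K_{f(t)}$ for some function $f$, where $H$ has treewidth at most 3. All of these bounds rest on the Graph Minor Structure Theorem [19]. Gorsky, Seweryn and Wiederrecht recently made the constants in that theorem polynomial, though of high degree [12].

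Two approaches avoid the structure theorem. Hendrey and Wood showed that the grid minors of a $K_{3,t}$-minor-free graph of radius $r$ have side length $O(r\sqrt t)$ [13]. With the grid theorem of Chuzhoy and Tan [3], this bounds the treewidth by $r^9t^{9/2}$ up to polylogarithmic factors. Van den Heuvel and Wood partitioned these graphs into parts made of $O(t)$ paths each [14]. Their paths are shortest only in the graph left after the earlier parts are deleted, so they do not give a layering of the whole graph. To our knowledge, whether any of the three linear bounds for surfaces extends to $K_{3,t}$-minor-free graphs has remained open.

### 1.1 Contributions

We show that all three bounds extend. Our main result, Theorem 2, applies to a connected $K_{3,t}$-minor-free graph with an arbitrary rooted spanning tree. It partitions the vertices into parts, each a union of at most $6t-6$ vertical paths of the tree, so that the quotient is planar and has treewidth at most 3.

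A breadth-first search tree then gives the product $H\boxtimes P\boxtimes K_{6t-6}$ with $H$ planar. It also gives layered treewidth at most $24(t-1)$, and treewidth at most $24(t-1)r$ for radius $r$. We prove that each of these bounds is tight up to a constant factor. Table 1 compares them with earlier work.

| | treewidth for radius $r$ | layered treewidth | $\ell$ in $H\boxtimes P\boxtimes K_\ell$ with $tw(H)\le 3$ |
|---:|:---:|:---:|:---:|
| planar | $3r+1$ ([18]) | $3$ ([9]) | $3$ ([8]) |
| Euler genus $g\ge 1$ | $O(gr)$ ([10]) | $2g+3$ ([9]) | $\max\{2g,3\}$ ([6]) |
| no $K_{3,t}$ minor, previously | $f(t)\,r$ ([5]) | $f(t)$ ([9]) | $f(t)$ ([15]) |
| no $K_{3,t}$ minor, this paper | $\Theta(tr)$ (Thm. 1, Cor. 2) | $\Theta(t)$ (Obs. 1, Cor. 2) | $\Theta(t)$ (Obs. 1, Cor. 1) |

Table 1: Bounds for the three parameters. Each $f(t)$ is a function obtained from the Graph Minor Structure Theorem.

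## 2 Preliminaries and Notation

All graphs are finite, simple and undirected, and $t\ge 2$ is an integer. For $S\subseteq V(G)$, we write $G[S]$ for the induced subgraph, and $N(S)$ for the set of vertices outside $S$ that have a neighbour in $S$. The set $S$ is *connected* if it is non-empty and $G[S]$ is connected. Two disjoint sets are *adjacent* if an edge joins them. We identify a component with its vertex set.

The graph $G$ has a $K_{3,t}$ *minor* if it has $t+3$ pairwise disjoint connected sets such that each of the first three is adjacent to each of the other $t$.

A *tree decomposition* of $G$ assigns a *bag* of vertices to each node of a tree. Every edge must have both ends in some bag, and the bags containing any given vertex must form a non-empty subtree. The *treewidth* $tw(G)$ is the least possible size of the largest bag, minus 1. We use the following standard fact. For any non-negative vertex weights, every tree decomposition has a bag $S$ such that each component of $G-S$ has at most half of the total weight.

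A *layering* is a partition of $V(G)$ into a sequence of layers such that every edge lies within one layer or joins two consecutive layers. The *layered treewidth* is the least $k$ for which some tree decomposition and some layering have at most $k$ vertices in the intersection of any bag with any layer.

The *strong product* $G_1\boxtimes G_2$ has vertex set $V(G_1)\times V(G_2)$. Two distinct pairs are adjacent if, in each coordinate, they are equal or adjacent. The *quotient* of a partition of $V(G)$ has the parts as its vertices, with an edge between every two adjacent parts.

A *stacked triangulation* with outer triangle $a_1a_2a_3$ is defined recursively. It is either that triangle, or the union of three stacked triangulations with outer triangles $xa_2a_3$, $a_1xa_3$ and $a_1a_2x$. Here $x$ is a new vertex, and the three triangulations share no vertices other than $x,a_1,a_2,a_3$. Stacked triangulations are planar and have treewidth at most 3.

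Let $T$ be a rooted spanning tree of $G$. Every vertex counts as its own ancestor. A *vertical path* is a path of $T$ from a vertex to one of its ancestors. Its end nearest the root is its *top*, and its other end is its *bottom*. A *leaf* of a set $X\subseteq V(G)$ is a vertex of $X$ with no child in $X$. We write $\lambda(X)$ for the number of leaves of $X$. We use two simple facts.

- Every vertex of $X$ lies on a vertical path inside $X$ whose bottom is a leaf of $X$. Hence $X$ is a union of $\lambda(X)$ vertical paths.
- Deleting a leaf from $X$ does not increase $\lambda(X)$, since only its parent can become a new leaf.

## 3 Linear Lower Bounds

We begin with the examples that our upper bounds will match. For two of the parameters, a clique is enough.

**Observation 1.** *The graph $K_{t+2}$ has no $K_{3,t}$ minor. Its layered treewidth is at least $(t+2)/2$. If it is a subgraph of $H\boxtimes P\boxtimes K_\ell$, where $tw(H)\le 3$ and $P$ is a path, then $\ell\ge (t+2)/8$.*

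*Proof.* The graph $K_{3,t}$ has $t+3$ vertices. A clique lies in one bag of any tree decomposition and meets at most two layers. A clique of $H\boxtimes P\boxtimes K_\ell$ has at most $4\cdot 2\cdot \ell$ vertices. □

For the radius, we thicken an expander into a surface. This is in the spirit of the lower bound for separators due to Gilbert, Hutchinson and Tarjan [11].

**Theorem 1.** *There is a constant $c>0$ such that, for all integers $t\ge 3$ and $r\ge 1$, some $K_{3,t}$-minor-free graph of radius at most $r$ has treewidth at least $ctr$.*

*Proof.* If $t<27$, take the $r\times r$ grid, or $K_2$ when $r=1$. Otherwise, let $m=2\lfloor (t-3)/12\rfloor\ge 4$ and $q=\lceil r/2\rceil$.

There is an absolute constant $0<\varepsilon\le 1$ such that, for every even $m\ge 4$, some cubic graph $F$ on $m$ vertices has at least $\varepsilon\min\{|U|,m-|U|\}$ edges leaving every vertex set $U$ [2]. Replace each vertex $v$ of $F$ by a $q\times q$ grid $\Gamma_v$, and assign three of its sides to the three edges at $v$. For each edge $uv$, join the two assigned sides by a perfect matching that respects their order. Call this graph $G_0$. Form $G$ by adding a vertex $z$ with one neighbour in each grid. The radius of $G$ is at most $2q-1\le r$.

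Draw each grid in a disc and each matching in a band. This gives a connected surface with boundary, of Euler characteristic $-m/2$. Capping its boundary components gives a closed surface of Euler genus at most $m/2+1$. One handle for each edge at $z$ brings the Euler genus to at most $3m$. Since $6m+3\le t$, the graph $G$ has no $K_{3,t}$ minor.

Let $S$ be a set of at most $tw(G)+1$ vertices such that each component of $G_0-S$ has at most $mq^2/2$ vertices. Call $v\in V(F)$ *bad* if $S$ has at least $q/4$ vertices in $\Gamma_v$, and *good* otherwise. Let $b$ be the number of bad vertices.

For a good vertex $v$, let $R_v$ be the union of the rows and columns of $\Gamma_v$ that avoid $S$. The set $R_v$ is connected and has more than $3q^2/4$ vertices. It also contains more than $3q/4$ vertices of each side. Thus $R_u$ and $R_v$ are adjacent whenever $u$ and $v$ are adjacent good vertices. It follows that each component of the subgraph of $F$ induced by the good vertices has at most $2m/3$ vertices.

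If $b\le m/3$, then some union $U$ of these components satisfies $m/3\le |U|\le 2m/3$. Every edge leaving $U$ ends at a bad vertex, so $3b\ge \varepsilon m/3$. Hence $b\ge\varepsilon m/9$, and this also holds if $b>m/3$. Therefore
$$2\,tw(G)\ \ge\ |S|\ \ge\ bq/4\ \ge\ \varepsilon mq/36\ =\ \Omega(tr). \qquad □$$

## 4 Separating Three Connected Sets with $6t-6$ Vertical Paths

Throughout this section, $G$ is a connected $K_{3,t}$-minor-free graph and $T$ is a spanning tree of $G$ with root $\rho$.

In a planar triangulation, three parts of the boundary of a region can be separated by three vertical paths, which are found with Sperner's lemma [17, 8]. We need a substitute that does not use faces. We first separate two connected sets by vertical paths that hang from a third. Any such separator can be replaced by one with half as many leaves, plus at most $t-1$. A separator with the fewest leaves therefore has at most $2t-2$ of them.

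**Lemma 1.** *Let $A$, $B$ and $D$ be pairwise disjoint connected sets. Let $C$ be a set disjoint from $A\cup B\cup D\cup\{\rho\}$ such that the parent of every vertex of $C$ lies in $C\cup D$. Then there is a set $X\subseteq C$ with $\lambda(X)\le 2t-2$ such that no component of $G[C\setminus X]$ is adjacent to both $A$ and $B$.*

*Proof.* Call $X\subseteq C$ *closed* if the parent of every vertex of $X$ lies in $X\cup D$. If $X$ is closed, then $D\cup X$ is connected. Call a closed set $X$ a *barrier* if no component of $G[C\setminus X]$ is adjacent to both $A$ and $B$. The set $C$ itself is a barrier. Choose a barrier $X$ that minimizes $k=\lambda(X)$.

We first trim $X$. For each leaf $x$ of $X$, let $Q_x$ be the longest vertical path in $X$ with bottom $x$ in which every vertex other than $x$ has exactly one child in $X$. We call $Q_x$ a *twig*. If a vertex lies in a twig, then its child in $X$, if it has one, lies in the same twig. Hence the $k$ twigs are pairwise disjoint, and the set
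$$Y=X\setminus\bigcup_x V(Q_x)$$
is closed. For the same reason, the parent of the top of a twig lies in $D\cup Y$. So every twig is adjacent to the connected set $D\cup Y$.

Let $y$ be a leaf of $Y$. It is not a leaf of $X$, and each of its children in $X$ is the top of a twig. If it had only one such child, then that twig could be extended to $y$. So $y$ is the parent of the tops of at least two twigs. This gives
$$\lambda(Y)\le k/2. \tag{1}$$

We now repair the trimmed set. Let $G'$ be obtained from $G[C\setminus Y]$ by contracting each twig to a single *twig vertex*. Each vertex of $G'$ represents either a twig or one vertex of $C\setminus X$. Let $A'$ be the set of vertices of $G'$ that represent a set adjacent to $A$, and define $B'$ likewise. Since $X$ is a barrier, every $A'$–$B'$ path in $G'$ contains a twig vertex. Such a path may consist of a single vertex.

Suppose that $G'$ has $t$ pairwise vertex-disjoint $A'$–$B'$ paths. They represent $t$ pairwise disjoint connected subsets of $C\setminus Y$. Each is adjacent to $A$ and to $B$. Each also contains a twig, and so is adjacent to $D\cup Y$. This is a $K_{3,t}$ minor, a contradiction. By Menger's theorem, some set $Z\subseteq V(G')$ with $|Z|\le t-1$ meets every $A'$–$B'$ path.

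For $z\in Z$, let $v_z=x$ if $z$ represents the twig $Q_x$, and let $v_z=z$ otherwise. Let $P_z$ be the longest vertical path in $C$ with bottom $v_z$. Its top has its parent in $D$, and it contains every vertex represented by $z$. Therefore
$$X'=Y\cup\bigcup_{z\in Z}V(P_z)$$
is closed. A path in $G[C\setminus X']$ from a neighbour of $A$ to a neighbour of $B$ would give an $A'$–$B'$ walk in $G'-Z$. So $X'$ is a barrier.

Every leaf of $X'$ is a leaf of $Y$ or one of the vertices $v_z$. By (1) and the choice of $X$,
$$k\le\lambda(X')\le k/2+t-1,$$
and hence $k\le 2t-2$. □

We now turn to three sets. A *frame* for a set $C\subseteq V(G)\setminus\{\rho\}$ is a triple $(A_1,A_2,A_3)$ of pairwise disjoint connected sets, all disjoint from $C$, such that $N(C)\subseteq A_1\cup A_2\cup A_3$. The set $C$ need not be connected, and the sets $A_i$ need not be adjacent to $C$ or to each other.

The next proof uses two earlier ideas. Colouring a vertex by the place where its path to the root leaves the region comes from the planar proofs [17, 8]. Using the minimality of a separator to extend it to a connected set follows Illingworth, Scott and Wood [15].

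**Lemma 2.** *Let $(A_1,A_2,A_3)$ be a frame for a non-empty set $C$. Then $C$ is the disjoint union of a non-empty set $X$ and three possibly empty sets $R_1,R_2,R_3$ such that:*

1. *$\lambda(X)\le 6t-6$;*
2. *the sets $R_1,R_2,R_3$ are pairwise non-adjacent, and $R_i$ is not adjacent to $A_i$ for any $i$;*
3. *for each $i$, there is a connected set $B_i$ with $X\subseteq B_i\subseteq A_i\cup (C\setminus R_i)$.*

*Proof.* Since $\rho\notin C$, every vertex of $C$ has a nearest ancestor outside $C$. This ancestor lies in $N(C)$. Let $C_i$ be the set of vertices of $C$ for which it lies in $A_i$. The sets $C_1,C_2,C_3$ partition $C$, and the parent of every vertex of $C_i$ lies in $C_i\cup A_i$. Thus the sets $A_i^+=A_i\cup C_i$ are connected and pairwise disjoint.

For each $i$, let $j$ and $k$ be the other two indices. Apply Lemma 1 to $C_i$, with $A=A_j^+$, $B=A_k^+$ and $D=A_i$. Let $X_i\subseteq C_i$ be the resulting set, and let $X=X_1\cup X_2\cup X_3$. Then $\lambda(X)\le 6t-6$. We claim that
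$$\text{no component of } G[C\setminus X] \text{ is adjacent to all of } A_1,A_2,A_3. \tag{2}$$

Call a component of $G[C_i\setminus X_i]$ a *piece* of colour $i$. By the choice of $X_i$, such a piece is adjacent to $A_j^+$ for at most one index $j\ne i$. Its *type* is $\{i,j\}$ if there is such an index, and $\{i\}$ otherwise. A piece can be adjacent to $A_h$ only if $h$ belongs to its type.

Two adjacent pieces have different colours, say $i$ and $j$, so both have type $\{i,j\}$. Consequently, all the pieces in one component of $G[C\setminus X]$ have the same type. Since a type has at most two elements, (2) follows.

Now delete leaves from $X$, one at a time, for as long as this is possible without violating (2). This does not increase $\lambda(X)$. We consider two cases.

- *The final set $X$ is non-empty.* Let $B_i$ be the union of $A_i$, $X$ and all components of $G[C\setminus X]$ that are adjacent to $A_i$. We show that $B_i$ is connected. Let $x$ be a leaf of $X$. Deleting $x$ from $X$ would violate (2), and the offending component must be the one that contains $x$. In particular, that component is adjacent to $A_i$. Hence $x$ has a neighbour in $A_i$, or in a component of $G[C\setminus X]$ that is adjacent to $A_i$. So every leaf of $X$ is joined to $A_i$ by a path in $B_i$. Every other vertex of $X$ is joined to a leaf by a path in $X$.

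- *The final set $X$ is empty.* Replace it by $X=\{v\}$ for any $v\in C$. Property (2) still holds, and $\lambda(X)=1\le 6t-6$. Let $B_i=\{v\}$ for each $i$.

In both cases, use (2) to assign each component of $G[C\setminus X]$ to one index $i$ such that the component is not adjacent to $A_i$. Let $R_i$ be the union of the components assigned to $i$. This gives property 2. In both cases $B_i$ is disjoint from $R_i$, which gives property 3. □

## 5 The Product Structure of $K_{3,t}$-Minor-Free Graphs

We apply Lemma 2 recursively. The set $X$ becomes a part of the partition, and $B_i$ replaces $A_i$ in the frame for $R_i$. The set $B_i$ may be large, but all the neighbours of $R_i$ in $B_i$ belong to the single part $X$.

**Lemma 3.** *Let $G$, $T$ and $\rho$ be as in Section 4, and let $(A_1,A_2,A_3)$ be a frame for a set $C$. Then there is a partition $\mathcal P$ of $C$ and a stacked triangulation $H$, with vertex set $\mathcal P\cup\{a_1,a_2,a_3\}$ and outer triangle $a_1a_2a_3$, such that:*

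1. *$\lambda(W)\le 6t-6$ for every $W\in\mathcal P$;*
2. *any two parts that are adjacent in $G$ are adjacent in $H$;*
3. *any part that is adjacent to $A_i$ in $G$ is adjacent to $a_i$ in $H$.*

*Proof.* We use induction on $|C|$. If $C$ is empty, let $H$ be the triangle $a_1a_2a_3$. Otherwise, take the sets $X$, $R_i$ and $B_i$ given by Lemma 2.

Fix $i$, and let $j$ and $k$ be the other two indices. By property 2 of Lemma 2,
$$N(R_i)\subseteq X\cup A_j\cup A_k\subseteq B_i\cup A_j\cup A_k.$$
By property 3, the set $B_i$ is connected and disjoint from $R_i$, $A_j$ and $A_k$. So $(B_i,A_j,A_k)$ is a frame for $R_i$. Since $X$ is non-empty, $|R_i|<|C|$. The inductive hypothesis gives a partition $\mathcal P_i$ of $R_i$ and a stacked triangulation $H_i$. We give the names $X$, $a_j$ and $a_k$ to the outer vertices of $H_i$ that correspond to $B_i$, $A_j$ and $A_k$.

Let $\mathcal P=\{X\}\cup\mathcal P_1\cup\mathcal P_2\cup\mathcal P_3$ and $H=H_1\cup H_2\cup H_3$. Then $H$ is a stacked triangulation with outer triangle $a_1a_2a_3$, and property 1 holds.

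The vertex $X$ is adjacent to $a_1$, $a_2$ and $a_3$ in $H$, so it remains to consider a part $W\in\mathcal P_i$. In $G$, this part is adjacent neither to $A_i$ nor to any part of $\mathcal P_j\cup\mathcal P_k$. If it is adjacent to $X$, then it is adjacent to $B_i$, so $WX$ is an edge of $H_i$. Its adjacencies to $A_j$, to $A_k$ and to the other parts of $\mathcal P_i$ also give edges of $H_i$. This proves properties 2 and 3. □

**Theorem 2.** *Let $t\ge 2$, let $G$ be a connected $K_{3,t}$-minor-free graph, and let $T$ be any rooted spanning tree of $G$. Then $V(G)$ has a partition in which each part is a union of at most $6t-6$ vertical paths of $T$, and whose quotient is a subgraph of a stacked triangulation. In particular, the quotient is planar and has treewidth at most 3.*

*Proof.* If $G$ has at most three vertices, use singleton parts. Otherwise, let $A_1$ consist of the root, and let $A_2$ and $A_3$ be two other singletons. These sets form a frame for the set $C$ of all remaining vertices. Apply Lemma 3, and add $A_1$, $A_2$ and $A_3$ as parts. □

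The proof gives a polynomial-time algorithm. In Lemma 1, start with $X=C$ and replace $X$ by $X'$ while $\lambda(X)>2t-2$. Each replacement takes one maximum-flow computation and decreases $\lambda(X)$. On an arbitrary connected graph, the algorithm returns either the partition or a $K_{3,t}$ minor.

**Corollary 1.** *For $t\ge 2$, every $K_{3,t}$-minor-free graph $G$ is isomorphic to a subgraph of $H\boxtimes P\boxtimes K_{6t-6}$, where $H$ is a planar graph of treewidth at most 3 and $P$ is a path.*

*Proof.* We may treat each component separately and take the disjoint union of the resulting graphs $H$. So assume that $G$ is connected. Apply Theorem 2 to a breadth-first search tree, and let $H$ be the quotient.

A vertical path has at most one vertex at each depth, so a part has at most $6t-6$ vertices at each depth. Give these vertices distinct labels from $\{1,\dots,6t-6\}$. Map every vertex to the triple formed by its part, its depth and its label. This map is injective. It preserves adjacency, because the ends of an edge lie in equal or adjacent parts and their depths differ by at most 1. □

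For $t\ge 3$, the bound on the treewidth of $H$ cannot be lowered. Indeed, for every $\ell$, some planar graph is not a subgraph of any product $H\boxtimes P\boxtimes K_\ell$ with $tw(H)\le 2$ [8].

**Corollary 2.** *Let $t\ge 2$ and let $G$ be a $K_{3,t}$-minor-free graph. Then:*

1. *$G$ has layered treewidth at most $24(t-1)$;*
2. *if $G$ has radius $r$, then $tw(G)\le 24(t-1)r$;*
3. *for every rooted spanning tree of $G$ and all non-negative vertex weights, there are at most $24(t-1)$ vertical paths whose deletion leaves no component with more than half of the total weight.*

*Proof.* We may assume that $G$ is connected. Take a tree decomposition of the quotient in Theorem 2 with bags of size at most 4, and replace each part by its vertices. This gives a tree decomposition of $G$ in which every bag is a union of at most $24(t-1)$ vertical paths. Statement 3 follows.

For statements 1 and 2, use a breadth-first search tree rooted at a centre of $G$, and take the layering by depth. A vertical path has at most one vertex in each layer, and at most $r$ vertices other than the root. □

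We end this section with three parameters for which product structure is the standard tool. They are the queue number $qn$, the nonrepetitive chromatic number $\pi$ and the $p$-centred chromatic number $\chi_p$. Their definitions can be found in [8], [7] and [4], respectively.

**Corollary 3.** *For $t\ge 2$ and $p\ge 2$, every $K_{3,t}$-minor-free graph $G$ satisfies*
$$qn(G)\le 99(t-1),\qquad \pi(G)\le 1536(t-1),\qquad \chi_p(G)=O(t\,p^3\log p).$$

*Proof.* If $G$ is a subgraph of $H\boxtimes P\boxtimes K_\ell$, then:

- $qn(G)\le 3\ell\, qn(H)+\lfloor 3\ell/2\rfloor$ [8];
- $\pi(G)\le \ell\,4^{tw(H)+1}$ [7];
- $\chi_p(G)\le \ell(p+1)\chi_p(H)$ [4].

A planar graph $H$ of treewidth at most 3 has $qn(H)\le 5$ [1] and $\chi_p(H)=O(p^2\log p)$ [4]. Apply Corollary 1, with $\ell=6(t-1)$. □

## 6 Conclusion

Excluding $K_{3,t}$ as a minor gives the same product structure, layered treewidth and bound on treewidth in terms of radius as embedding in a surface of genus $\Theta(t)$. All three bounds are tight up to constant factors. In the proof, three applications of Lemma 1 take the place of Sperner's lemma.

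The best clique size in Corollary 1 lies between $(t+2)/8$ and $6t-6$, and we do not know the leading constant. A broader question concerns other apex minors. Suppose that every minor of $G$ of radius 1 has treewidth at most $k$. Is the layered treewidth of $G$ then $O(k)$? A positive answer would determine the maximum layered treewidth of every minor-closed class up to an absolute constant factor.
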